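\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\dg}{\mathscr{D}\mathscr{F}}
\newcommand{\Lie}{\mathscr{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\begin{document}

\title{\textbf{Duality for $n$-fold vector bundles and the plumbing of Lagrangian
submanifolds}\footnote{Mathematics Subject Classification: 53D12 (primary), 53D05, 53D17,
58H05 (secondary).}
\footnote{Keywords: multiple vector bundles, duality, cornering, Lagrangian neighbourhoods,
clean intersections, plumbing, symplectic multiple groupoids.}}
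\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lagrangian submanifold determines its symplectic neighbourhood. We extend this theorem of
Weinstein to any number of Lagrangians which meet cleanly and whose tangent spaces generate a
distributive lattice. Manifolds glued together in this pattern can be plumbed, with prescribed
dualities between the normal bundles of their pairwise intersections, if and only if along each
triple intersection the dualities satisfy the cornering relation of double vector bundle
theory. The plumbing is then unique, and higher intersections impose no further condition. In
the compact case we deduce a homotopy classification. The $n+1$ duals of an $n$-fold vector
bundle appear as the multiple normal bundles of $n+1$ Lagrangians, and we show that a
symplectic $(n+1)$-fold groupoid makes each pair of them a Lie bialgebroid.
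\end{abstract}

\section{Introduction}
\label{sect:int}

Gracia-Saz and Mackenzie \cite{GM} calculated the group $\dg_n$ generated by the dualizations
of an $n$-fold vector bundle. It maps onto $S_{n+1}$, and the kernel $K_{n+1}$ is a group of
graphs on $n+1$ vertices. The subject began with the discovery \cite{M99,KU} that the two duals
of a double vector bundle are dual to each other.

Three questions of interpretation are left open in \cite{GM}. The authors know of no classical
construction behind this duality. They ask whether the long relations in $\dg_4$ have a
geometric meaning, as the relation in $\dg_2$ does. They also ask whether the part played by
the case $n=2$ in the theory of Lie algebroids has a counterpart for larger $n$. We approach
these questions through a problem of symplectic geometry, that of describing the neighbourhood
of a union of Lagrangian submanifolds. Its solution turns out to be given by the duality of
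double vector bundles.

We begin with a symmetric account of the double case. Write $N_0$ for a double vector bundle
and $N_1,N_2$ for its two duals. Any two of these share a side bundle, as in
Figure~\ref{fig:corner}.

\begin{figure}[h]
$$
\xymatrix@=8mm{N_0\ar[r]\ar[d]&N_{02}\ar[d]\\ N_{01}\ar[r]&M}\qquad\quad
\xymatrix@=8mm{N_1\ar[r]\ar[d]&N_{12}\ar[d]\\ N_{01}\ar[r]&M}\qquad\quad
\xymatrix@=8mm{N_2\ar[r]\ar[d]&N_{02}\ar[d]\\ N_{12}\ar[r]&M}
$$
\caption{A double vector bundle and its duals.\label{fig:corner}}
\end{figure}

There is a pairing $B_{ij}$ of $N_i$ with $N_j$ over $N_{ij}$. With a suitable choice of signs,
\begin{equation}
\label{eq:intro}
B_{01}(e_0,e_1)+B_{12}(e_1,e_2)+B_{20}(e_2,e_0)=0
\end{equation}
whenever the $e_i\in N_i$ agree on the shared sides. Following Mackenzie \cite{M05} we call
this \emph{cornering}. It is the source of the relation $XYX=YXY$ in $\dg_2$.

Now consider Lagrangian submanifolds $L_0,\dots,L_n$ of a symplectic manifold $(S,\omega)$. For
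$n=0$, Weinstein \cite{W71} showed that a neighbourhood of $L_0$ is a neighbourhood of the zero
section in $T^*L_0$. For $n=1$, suppose that the intersection $L_{01}$ is clean. Then $\omega$
puts the normal bundles of $L_{01}$ in $L_0$ and in $L_1$ into duality, and a neighbourhood of
$L_0\cup L_1$ is obtained by plumbing $T^*L_0$ to $T^*L_1$ by means of this duality; see
\cite{Poz} and \cite[Appendix~A]{Ab}.

For general $n$ we assume that the family is \emph{distributive}. This is a condition on
tangent spaces, and is equivalent to asking that the $L_i$ be locally diffeomorphic to
coordinate subspaces. It holds for any clean pair and for products of clean pairs. It holds
also for the conormal bundles of the strata of a simple normal crossing divisor, and for the
unit manifolds of a symplectic multiple groupoid. Any number of the $L_i$ may pass through one
point, and the intersections may have any dimensions.

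Our main result, Theorem~\ref{thm:main}, concerns abstract manifolds $L_i$ glued together in
such a pattern, with dualities between the normal bundles of the pairwise intersections which
respect the subspaces cut out by the other $L_k$. \emph{These data arise from a symplectic
manifold if and only if the dualities satisfy the cornering relation along every triple
intersection, and the symplectic manifold is then unique near the union.} Thus (\ref{eq:intro})
is what remains of the equation $d\omega=0$, and no further equation appears where four or more
Lagrangians meet. When the union is compact, Theorem~\ref{thm:homotopy} reduces existence, and
classification up to isotopy, to homotopy theory.

The closest earlier result is that of Karshon, Tukachinsky and Zimhony \cite{KTZ}. For a large
class of stratified subspaces they show that the restriction of $\omega$ determines a
neighbourhood, provided that one may first move the subspace by an isotopy of itself. They
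leave open whether the isotopy is needed, and do not treat existence. We show that for
distributive unions it is not needed. Example~\ref{ej:lines} shows that some hypothesis is
required; it is an instance of the local invariants studied by Domitrz, Janeczko and
Zhitomirskii \cite{DJZ}. In derived algebraic geometry, Ben-Bassat \cite{BB} has proved a
related necessary condition on triple intersections. Our uniqueness arguments use the
deformation method of Moser and Weinstein, as do \cite{KTZ} and \cite{DJZ}.

We then return to the questions of \cite{GM}. In \S\ref{sect:duals} we show that the multiple
normal bundles of the $L_i$ along their common intersection are an $n$-fold vector bundle and
its $n$ duals. The group $K_{n+1}$ records the signs which the skew-symmetry of $\omega$
produces along closed walks through the Lagrangians. In \S\ref{sect:brackets} we show that a
symplectic $(n+1)$-fold groupoid gives a Lie bialgebroid for each of the $\binom{n+1}{2}$ pairs
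of duals. For $n=1$ this is due to Mackenzie \cite{M99}. We do not prove a converse.

The paper has two parts. Sections \ref{sect:dist} to \ref{sect:isotopy} contain the plumbing
theorem and require no knowledge of multiple vector bundles. Sections \ref{sect:duals} and
\ref{sect:brackets} concern duality, and may be read directly after \S\ref{sect:local}.

\section{Distributive families}
\label{sect:dist}

Manifolds are smooth, Hausdorff and second countable. Submanifolds are embedded and closed as
subsets; they may be empty, or have components of different dimensions. We write
$[n]=\{0,\dots,n\}$, and denote intersections by $Y_{ij}=Y_i\cap Y_j$ and
$Y_I=\bigcap_{i\in I}Y_i$.

\begin{df}
A finite family of submanifolds $Y_i$ of a manifold $P$ is \emph{distributive} if any two of
them intersect cleanly and, at each $p\in P$, the tangent spaces of those which contain $p$
generate a distributive lattice of subspaces of $T_pP$.
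\end{df}

The lattice condition holds if and only if $T_pP$ has a basis such that each $T_pY_i$ is
spanned by a subset of it \cite[Chap.~1, Prop.~7.1]{PP}. When working near $p$ we discard the
$Y_i$ which miss $p$, and write $A$ for the set of indices which remain.

\subsection*{Boxes and labels}

A \emph{box} is a product of open intervals centred at $0$, in which each coordinate $z_a$ has
been given a subset $I_a\subseteq A$, called its \emph{label}. For $i\in A$ put
$$
\Lambda_i=\{z\mid z_a=0\text{ whenever }i\in I_a\}.
$$
Thus $\partial_a=\partial/\partial z_a$ is tangent to $\Lambda_i$ exactly when $i\notin I_a$.
We call $(a,c)$ an \emph{$(i,j)$-pair} if $I_a\cap\{i,j\}=\{j\}$ and $I_c\cap\{i,j\}=\{i\}$.

Let $\delta_i(t)$ multiply by $t$ the coordinates whose label contains $i$. For a smooth
function $f$ on the box define
$$
R_if=f\circ\delta_i(0),\qquad
Q_if=\left.\frac{d}{dt}\right|_{0}f\circ\delta_i(t),\qquad P_i=R_i+Q_i .
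$$
These operators are idempotent and all commute, and $R_iQ_i=0$. The function $P_if$ is the
first order Taylor polynomial of $f$ along $\Lambda_i$, so $dP_if=df$ at points of $\Lambda_i$.
For $i\neq j$, the function $P_iP_jf$ determines, and is determined by, the values along
$\Lambda_{ij}$ of
\begin{equation}
\label{eq:jet}
f,\qquad df,\qquad \partial_a\partial_cf\ \text{ for all $(i,j)$-pairs }(a,c),
\end{equation}
and these values are the same for $P_iP_jf$ as for $f$.

\begin{lem}
\label{lem:crt}
Let $e_1,\dots,e_m$ be commuting idempotent operators on a vector space, and let
$v_1,\dots,v_m$ satisfy $e_ie_jv_i=e_ie_jv_j$ for all $i,j$. Then
$v=\sum_i\prod_{j<i}(1-e_j)\,e_iv_i$ satisfies $e_kv=e_kv_k$ for all $k$.
\end{lem}

\begin{proof}
We have $e_kv=\sum_i\prod_{j<i}(1-e_j)e_ie_kv_k=\bigl(1-\prod_j(1-e_j)\bigr)e_kv_k=e_kv_k$.
\end{proof}

Taking $e_i=R_i$, we see that smooth functions on a family of coordinate subspaces which agree
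on the overlaps have a common smooth extension.

\begin{prop}
\label{prop:box}
If the $Y_i$ are distributive, then each $p\in P$ is the centre of a box in which
$Y_i=\Lambda_i$ for all $i\in A$.
\end{prop}

\begin{proof}
Choose a basis of $T_pP$ as above, and coordinates whose $\partial_a$ form this basis at $p$.
Label them so that $T_pY_i=T_p\Lambda_i$. Suppose that $Y_j=\Lambda_j$ near $p$ for all $j<m$.
The projection $\delta_m(0)$ restricts to a local diffeomorphism $\rho\co Y_m\to\Lambda_m$. It
maps $Y_{jm}$ into $\Lambda_{jm}$, and locally onto it, since cleanness makes the dimensions
equal. Hence $r=\rho^{-1}\circ\delta_m(0)$ is a retraction onto $Y_m$ with $r(Y_j)\subseteq Y_j$
for $j<m$.

Replace $z_a$ by $z_a-z_a\circ r$ whenever $m\in I_a$. The differentials at $p$ do not change,
and each new $z_a$ vanishes on $Y_j$ for all $j\in I_a$ with $j\leq m$. Comparing dimensions,
$Y_j=\Lambda_j$ near $p$ for $j\leq m$.
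\end{proof}

We call such boxes \emph{adapted}.

\subsection*{Distributive unions}

The union of a distributive family can be described without the ambient manifold.

\begin{df}
A \emph{distributive union} is a Hausdorff space $X=L_0\cup\dots\cup L_n$ in which each $L_i$
is a closed subset with the structure of a $d$-dimensional manifold, such that
\begin{itemize}
\item each $L_{ij}$ is a submanifold of both $L_i$ and $L_j$, with the same smooth structure;
\item for each $i$, the $L_{ij}$ with $j\neq i$ form a distributive family in $L_i$.
\end{itemize}
A function on $X$ is \emph{smooth} if it is smooth on each $L_i$.
\end{df}

\begin{prop}
\label{prop:union}
Each $p\in X$ has a neighbourhood which is identified with $\bigcup\Lambda_i$ in a box centred
at $p$, in such a way that $L_i$ corresponds diffeomorphically to $\Lambda_i$ and no label
equals $A$.
\end{prop}

\begin{proof}
Let $I$ be a proper subset of $A$, with complement $K$. Take a box in $L_K$ adapted to the
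submanifolds $L_K\cap L_i$, $i\in I$, and keep the coordinates whose label is the whole of $I$.
Extend each of them by zero over the $L_i$ with $i\in I$. Then extend over the $L_k$ with
$k\in K$, one at a time. Lemma~\ref{lem:crt} permits this, since at each step the function is
prescribed on a union of coordinate subspaces of $L_k$. Give the resulting functions the label
$I$. As $I$ varies we obtain functions $z_a$ on $X$ near $p$, with $z_a=0$ on $L_i$ for
$i\in I_a$.

Fix $k$ and take adapted coordinates $y_c$ on $L_k$, with labels $J_c\subseteq A\setminus\{k\}$.
For $k\notin I_a$, the derivative $\partial z_a/\partial y_c$ vanishes at $p$ unless
$J_c\supseteq I_a$. The block with $I_a=J_c=I$ is invertible, because both sets of
differentials restrict to bases of the annihilator of $\sum_{i\in I}T_p(L_K\cap L_i)$ in
$T_p^*L_K$. So the $z_a$ with $k\notin I_a$ are coordinates on $L_k$, and they are adapted by
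comparison of dimensions. Near $p$, therefore, $z$ maps each $L_k$ diffeomorphically to
$\Lambda_k$ and each $L_{ik}$ to $\Lambda_{ik}$.
\end{proof}

In particular $X$ has smooth partitions of unity. The space $T_pX$ of derivations at $p$ is the
tangent space of this box, and is spanned by the $T_pL_i$. We write $T_pX=\bigoplus_{I\neq A}W_I$,
where $W_I$ is spanned by the $\partial_a$ with label $I$.

\section{Pairings and plumbings}
\label{sect:pairings}

Fix a distributive union $X$. Let $\nu_{ij}$ be the normal bundle of $L_{ij}$ in $L_i$. A
\emph{system of pairings} $b$ consists of smooth bilinear maps
$$
b_{ij}\co\nu_{ij}\times_{L_{ij}}\nu_{ji}\to\R\qquad(i\neq j),\qquad
\text{with}\quad b_{ji}(v,u)=-b_{ij}(u,v).
$$
We also apply $b_{ij}$ to tangent vectors of $L_i$ and $L_j$ at points of $L_{ij}$.

Let $i,j,k$ be distinct. A \emph{corner} at $p\in L_{ijk}$ is the germ of a map $\gamma$ from
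the union of the three coordinate planes of $(t_i,t_j,t_k)$-space to $X$, with $\gamma(0)=p$,
which maps each plane $t_l=0$ smoothly into $L_l$. The $t_k$-axis is mapped into $L_{ij}$.
Along it, $\partial\gamma/\partial t_j$ is tangent to $L_i$ and $\partial\gamma/\partial t_i$
is tangent to $L_j$. We can therefore put
$$
\langle\gamma\rangle_{ij}=\left.\frac{d}{dt_k}\right|_0
b_{ij}\Bigl(\frac{\partial\gamma}{\partial t_j},\frac{\partial\gamma}{\partial t_i}\Bigr).
$$

\begin{df}
A system $b$ is \emph{cornered} if, for all distinct $i,j,k$ and all $p\in L_{ijk}$, we have
$b_{ij}(T_pL_{ik},T_pL_{jk})=0$ and
\begin{equation}
\label{eq:corner}
\langle\gamma\rangle_{ij}+\langle\gamma\rangle_{jk}+\langle\gamma\rangle_{ki}=0
\end{equation}
for every corner $\gamma$ at $p$. It is \emph{nondegenerate} if each $b_{ij}$ is nondegenerate
and, at each $p\in L_{ijk}$, the images of $T_pL_{ik}$ in $\nu_{ij}$ and of $T_pL_{jk}$ in
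$\nu_{ji}$ are the annihilators of each other.
\end{df}

The three faces of $\gamma$ represent elements of the double normal bundles of $L_i$, $L_j$ and
$L_k$, and (\ref{eq:corner}) is the relation (\ref{eq:intro}) for these double vector bundles;
see \S\ref{sect:duals}.

\begin{df}
A \emph{plumbing} of $X$ is a symplectic manifold $(S,\omega)$ containing $X$ as a closed
subset, in which the $L_i$ form a distributive family of Lagrangian submanifolds. Two plumbings
are \emph{isomorphic} if the identity of $X$ extends to a symplectomorphism between
neighbourhoods of $X$.
\end{df}

A $2$-form $\omega$ on a manifold containing $X$, for which every $L_i$ is isotropic,
\emph{induces} the system $b_{ij}(u,v)=\omega(u,v)$.

\begin{prop}
\label{prop:necessary}
The system induced by a closed $2$-form is cornered. The system induced by a plumbing is also
nondegenerate.
\end{prop}

\begin{proof}
Both $T_pL_{ik}$ and $T_pL_{jk}$ lie in the isotropic space $T_pL_k$, so they pair to zero.
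Extend a corner $\gamma$ to a smooth map from a neighbourhood of $0$ in $\R^3$ to the ambient
manifold. Then (\ref{eq:corner}) is the equation $d(\gamma^*\omega)=0$ at the origin.

For a plumbing, write $\ell_i=T_pL_i$. The annihilator of $\ell_j$ in $\ell_i$ is
$\ell_i\cap\ell_j=T_pL_{ij}$. That of $\ell_j\cap\ell_k$ is
$\ell_i\cap(\ell_j+\ell_k)=T_pL_{ij}+T_pL_{ik}$, by distributivity.
\end{proof}

\subsection*{The plumbing theorem}

\begin{thm}
\label{thm:main}
Let $X$ be a distributive union. Every nondegenerate cornered system of pairings on $X$ is
induced by a plumbing. Two plumbings of $X$ are isomorphic if and only if they induce the same
system.
\end{thm}

No compactness is assumed. The proof occupies the next two sections. The following example
shows that distributivity cannot simply be dropped.

\begin{ej}
\label{ej:lines}
Let $X\subseteq\R^2$ be the union of three distinct lines through $0$. The forms $dx\wedge dy$
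and $(1+x)\,dx\wedge dy$ induce the same pairings. If a smooth map $F$ fixes $X$ pointwise,
then the Taylor terms of $F-\mathrm{id}$ of degree at most $2$ vanish on three lines, and so
are zero. The Jacobian of $F$ is therefore $1+O(x^2+y^2)$, and $F$ cannot carry one form to the
other.
\end{ej}

\section{Calculation in a box}
\label{sect:local}

In this section $X=\bigcup\Lambda_i$ in a box. We encode a system $b$ by the functions
$$
g_{ij}(z)=\sum b_{ij}(\partial_a,\partial_c)\,z_az_c ,
$$
where the sum is over all $(i,j)$-pairs and the coefficients are evaluated at
$\delta_i(0)\delta_j(0)z$. Then $g_{ij}=Q_iQ_jg_{ij}=-g_{ji}$. If $b$ is cornered, then
\begin{equation}
\label{eq:cocycle}
R_lg_{ij}=0\ \text{ for all }l,\qquad Q_kg_{ij}+Q_ig_{jk}+Q_jg_{ki}=0\ \text{ for distinct }i,j,k .
\end{equation}
The first equation is automatic for $l=i,j$, and otherwise says that
$b_{ij}(T\Lambda_{il},T\Lambda_{jl})=0$. The second is (\ref{eq:corner}) for the corner
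$\gamma(t)=\delta_i(t_i)\delta_j(t_j)\delta_k(t_k)z$, for which
$\langle\gamma\rangle_{ij}=Q_kg_{ij}(z)$.

\begin{ej}
\label{ej:six}
Take $n=2$ and six coordinates $z_0,z_1,z_2,z_{12},z_{02},z_{01}$, each labelled by its
subscript. The form $dz_0\wedge dz_{12}+dz_1\wedge dz_{02}+dz_2\wedge dz_{01}$ gives
$$
g_{01}=z_1z_{02}-z_0z_{12},\qquad g_{12}=z_2z_{01}-z_1z_{02},\qquad
g_{20}=z_0z_{12}-z_2z_{01},
$$
whose sum is zero. Add $z_0z_1z_2$ to $g_{01}$. The new system is still nondegenerate and has
the same value at the origin, but it violates (\ref{eq:cocycle}). Any two of the three
manifolds can be plumbed with these pairings, but not all three.
\end{ej}

The first of the next three lemmas gives local existence, and the last gives local uniqueness.

\begin{lem}
\label{lem:exist}
For a cornered system $b$ there is a $1$-form $\beta$ on the box which pulls back to zero on
each $\Lambda_i$ and is such that $d\beta$ induces $b$.
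\end{lem}

\begin{proof}
We first find functions $g_i$ such that
\begin{equation}
\label{eq:cobound}
Q_ig_i=g_i,\qquad R_lg_i=0\ \text{ for all }l,\qquad Q_jg_i-Q_ig_j=g_{ij}.
\end{equation}
Take the first $g_i$ to be zero, and suppose that the $g_j$ with $j<m$ have been found. Put
$h_j=g_{mj}+Q_mg_j$. This function is fixed by $Q_j$ and $Q_m$ and killed by every $R_l$. For
distinct $j,k<m$,
$$
Q_kh_j-Q_jh_k=Q_kg_{mj}+Q_jg_{km}+Q_mg_{jk}=0
$$
by (\ref{eq:cocycle}). Lemma~\ref{lem:crt} gives $g_m$ with $Q_jg_m=h_j$ for all $j<m$. The
formula in that lemma shows that $g_m$ is fixed by $Q_m$ and killed by every $R_l$. This proves
(\ref{eq:cobound}).

It follows that $P_iP_j(g_i-g_j)=g_{ij}$. By (\ref{eq:jet}), $dg_i=dg_j$ at points of
$\Lambda_{ij}$. Extending coefficients, we obtain a $1$-form $\beta=\sum\beta_a\,dz_a$ which
equals $dg_i$ at points of $\Lambda_i$, for each $i$. It pulls back to zero on $\Lambda_i$,
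since $g_i$ vanishes there. For an $(i,j)$-pair $(a,c)$, the vector $\partial_a$ is tangent to
$\Lambda_i$ and $\partial_c$ is tangent to $\Lambda_j$. So along $\Lambda_{ij}$,
$$
d\beta(\partial_a,\partial_c)=\partial_a\beta_c-\partial_c\beta_a
=\partial_a\partial_c(g_i-g_j)=b_{ij}(\partial_a,\partial_c).\qedhere
$$
\end{proof}

\begin{lem}
\label{lem:linear}
Let $\sigma$ be a skew form on $T_pX=\bigoplus_{I\neq A}W_I$ for which each $T_pL_i$ is
isotropic, and which induces the value at $p$ of a nondegenerate system. Then $\sigma$ pairs
$W_I$ nondegenerately with $W_{A\setminus I}$ for $I\neq\emptyset$, and the kernel of $\sigma$
is $W_\emptyset$.
\end{lem}

\begin{proof}
By isotropy, $\sigma(W_I,W_J)=0$ unless $I\cup J=A$. In particular $W_\emptyset$ lies in the
kernel.

Let $I\neq\emptyset$ and choose $j\in I$ and $i\notin I$. In $\nu_{ij}$, the intersection of
the images of the $T_pL_{ik}$ with $k\notin I\cup\{i\}$ is $\bigoplus_{j\in J\subseteq I}W_J$.
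Its annihilator is the sum of the images of the corresponding $T_pL_{jk}$, and the quotient of
$\nu_{ji}$ by this sum is $\bigoplus_{j\in J\subseteq I}W_{A\setminus J}$. These two direct sums
therefore have the same dimension. By induction on $|I|$, we have
$\dim W_I=\dim W_{A\setminus I}$.

Since $\sigma(W_I,W_{A\setminus J})=0$ unless $J\subseteq I$, the matrix of $b_{ij}$ is block
triangular. Its diagonal blocks are square, and so are invertible. The same triangularity now
shows that $\sigma$ is nondegenerate on $\bigoplus_{I\neq\emptyset}W_I$.
\end{proof}

We say that a form \emph{vanishes along} a set if all its coefficients vanish there.

\begin{lem}
\label{lem:poincare}
Let $\alpha$ be a closed $2$-form on a box, for which each $\Lambda_i$ is isotropic and which
induces the zero system. Then $\alpha$ has a primitive which vanishes along $X$.
\end{lem}

\begin{proof}
Let $Z_m=\sum_{m\in I_a}z_a\partial_a$. Since $\Lambda_m$ is isotropic, the form
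\begin{equation}
\label{eq:homotopy}
H_m\alpha=\int_0^1 t^{-1}\,\delta_m(t)^*(\iota_{Z_m}\alpha)\,dt
\end{equation}
is a primitive of $\alpha$, and it vanishes along $\Lambda_m$.

Suppose that $\beta$ is a primitive vanishing along $\Lambda_j$ for all $j<m$. Write
$\beta-H_m\alpha=df$ with $f(0)=0$. Then $\beta-dP_mf$ vanishes along $\Lambda_m$. It also
vanishes along $\Lambda_j$, provided that $P_jP_mf=0$. We check this using (\ref{eq:jet}).
Along $\Lambda_{jm}$ we have $df=0$, and hence $f=0$. Let $(a,c)$ be an $(m,j)$-pair. Since
$\partial_cf=\beta_c$ on $\Lambda_m$ and $\beta_a=0$ on $\Lambda_j$, we have along
$\Lambda_{jm}$
$$
\partial_a\partial_cf=\partial_a\beta_c=\alpha(\partial_a,\partial_c)+\partial_c\beta_a=0 .
$$
The lemma follows by induction on $m$.
\end{proof}

\begin{cor}
\label{cor:local}
Theorem~\ref{thm:main} holds for the germ of a distributive union at any point $p$.
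\end{cor}

\begin{proof}
For existence, take the box of Proposition~\ref{prop:union} and the form $\beta$ of
Lemma~\ref{lem:exist}. For each $z_a$ with empty label adjoin a coordinate $\zeta_a$ with label
$A$, and put
\begin{equation}
\label{eq:model}
\omega=d\beta+\sum_{I_a=\emptyset}d\zeta_a\wedge dz_a .
\end{equation}
By Lemma~\ref{lem:linear}, $\omega$ is symplectic near $p$ and the $\Lambda_i$ have half the
dimension of the enlarged box. They are isotropic, and $\omega$ induces $b$.

For uniqueness, let $(S,\omega)$ and $(S',\omega')$ induce the same system. Take adapted boxes
at $p$, and extend the identity of $X$ to a smooth map $F$ from a neighbourhood of $p$ in $S$
to $S'$. Let $W\subseteq T_pS$ and $W'\subseteq T_pS'$ be the sums of the $T_pL_i$. Each is the
symplectic orthogonal of $T_pL_A$, so they have the same dimension. The derivative $T_pF$ maps
$W$ onto $W'$, and preserves the forms there because the pairings agree. By Witt's theorem, its
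restriction to $W$ extends to a symplectic isomorphism $T_pS\to T_pS'$. The coordinates with
label $A$ vanish on $X$, and their differentials cut out $W$. After adding a linear function of
these coordinates to $F$, we may assume that $T_pF$ is symplectic.

Now $\alpha=F^*\omega'-\omega$ vanishes at $p$. By Lemma~\ref{lem:poincare} it has a primitive
$\beta$ vanishing along $X$. The forms $\omega_s=\omega+s\alpha$, $0\leq s\leq1$, are symplectic
near $p$. Define $V_s$ by $\iota_{V_s}\omega_s=-\beta$. Its flow $\phi_s$ fixes $X$ pointwise,
exists up to time $1$ near $p$, and satisfies $\phi_s^*\omega_s=\omega$. So $F\circ\phi_1$ is
the required symplectomorphism.
\end{proof}

\section{Proof of the plumbing theorem}
\label{sect:global}

\subsection*{Uniqueness}

Isomorphic plumbings clearly induce the same system. Conversely, let $S$ and $S'$ induce the
same system. By Corollary~\ref{cor:local}, $X$ is covered by open sets of $S$ carrying
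symplectic embeddings $F_\mu$ into $S'$ which are the identity on $X$. Let $\chi_\mu$ be a
subordinate partition of unity on their union. Embed $S'$ in a Euclidean space, with a tubular
retraction $r$, and define $F=r\bigl(\sum\chi_\mu F_\mu\bigr)$ near $X$. At $p\in X$ we have
$$
F(p)=p,\qquad T_pF=\sum\chi_\mu(p)\,T_pF_\mu .
$$

We claim that $T_pF$ is symplectic. Let $p\in L_i$, let $G$ be one of the maps $T_pF_\mu$, and
write the others as $G+D_\mu$. Each $D_\mu$ kills $T_pL_i$. Since $G$ and $G+D_\mu$ are both
symplectic, the image of $D_\mu$ is orthogonal to $T_pL_i$, and so lies in $T_pL_i$. For maps
$D$ with image in $T_pL_i$, the condition that $G+D$ be symplectic is linear in $D$. This
proves the claim.

Thus $F$ is a local diffeomorphism along $X$. Since it maps the closed set $X\subseteq S$
homeomorphically onto the closed set $X\subseteq S'$, it restricts to a diffeomorphism between
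neighbourhoods. The form $\alpha=F^*\omega'-\omega$ vanishes along $X$.

By Lemma~\ref{lem:poincare}, $\alpha$ has local primitives vanishing along $X$. Let $\mathscr K$
be the sheaf on $X$ of germs of functions on $S$ which vanish along $X$ together with their
differentials. Two such primitives differ locally by $df$ for a unique $f\in\mathscr K$, so
they form a torsor under $\mathscr K$. Since $\mathscr K$ is a sheaf of $C^\infty$-modules, the
torsor is trivial. Hence $\alpha$ has a primitive on a neighbourhood of $X$ which vanishes
along $X$. The last paragraph of the proof of Corollary~\ref{cor:local} now applies on a
neighbourhood of the whole of $X$.

\subsection*{Existence}

Fix a nondegenerate cornered system $b$. Call an open subset of $X$ \emph{good} if it has a
plumbing which induces $b$. By Corollary~\ref{cor:local} the good sets cover $X$. Open subsets
of good sets are good, and so are countable disjoint unions. Since $X$ is separable and
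metrizable of dimension $d$, any open cover has a refinement which consists of $d+1$ families
of disjoint open sets. So finitely many good sets cover $X$, and it suffices to show that the
union of two good sets $U$ and $V$ is good.

Let $S$ and $S'$ be plumbings of $U$ and $V$. Uniqueness, applied to $U\cap V$, gives a
symplectomorphism $F\co O\to O'$ which extends the identity of $U\cap V$. Here $O\subseteq S$
and $O'\subseteq S'$ are open, with $O\cap U=U\cap V=O'\cap V$. We must shrink $S$ and $S'$ so
that gluing by $F$ gives a Hausdorff space.

Take a continuous function on $U\cup V$ which is $0$ on $U\setminus V$ and $1$ on
$V\setminus U$. Extend its restrictions to continuous functions $\psi$ on $S$ and $\psi'$ on
$S'$. Shrink $O$ and $O'$ so that $|\psi-\psi'\circ F|<\frac14$, and put
$$
S_1=O\cup\{\psi<\tfrac14\}\supseteq U,\qquad S_2=O'\cup\{\psi'>\tfrac34\}\supseteq V .
$$
If $(x,y)\in S_1\times S_2$ is in the closure of the graph of $F$, then
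$|\psi(x)-\psi'(y)|\leq\frac14$. Hence $x\in O$ or $y\in O'$, and in either case $y=F(x)$. The
graph is therefore closed, and $S_1\cup_FS_2$ is Hausdorff. It is a plumbing of $U\cup V$ which
induces $b$. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip

The word `plumbing' is justified by the following description.

\begin{prop}
In a plumbing, each $L_i$ has a neighbourhood symplectomorphic to a neighbourhood of the zero
section of $T^*L_i$, in such a way that each $L_j$ corresponds to the conormal bundle of
$L_{ij}$.
\end{prop}

\begin{proof}
Consider primitives of $\omega$ which vanish along $L_i$ and pull back to zero on every $L_j$.
They exist locally, by (\ref{eq:homotopy}). Their germs along $L_i$ form a torsor under the
functions which vanish on $X$ and vanish to second order on $L_i$. So there is such a primitive
$\lambda$ near $L_i$.

The vector field $Z$ with $\iota_Z\omega=\lambda$ vanishes on $L_i$, is tangent to every $L_j$,
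and satisfies $\Lie_Z\omega=\omega$. The last equation shows that its linearization is the
Euler field of the normal bundle of $L_i$. Such a field determines, functorially, a tubular
neighbourhood in which it is the Euler field, and in this neighbourhood $\omega$ is the
canonical form of $T^*L_i$ \cite[\S3, \S4.1]{Me}. By functoriality $L_j$ corresponds to
$\nu_{ji}$, which $\omega$ identifies with the conormal bundle of $L_{ij}$.
\end{proof}

\section{Plumbings up to isotopy}
\label{sect:isotopy}

The cornering relation involves first derivatives of $b$. We now show that, up to isotopy, only
pointwise data matter. Call a system \emph{consistent} if its value at each $p\in X$ is induced
by a skew form on $T_pX$ for which every $T_pL_i$ is isotropic. Cornered systems are consistent,
by Lemma~\ref{lem:exist}. Example~\ref{ej:six} shows that the converse fails.

Call two plumbings \emph{isotopic} if there is a symplectomorphism between neighbourhoods of
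$X$ whose restriction to $X$ is isotopic to the identity, through diffeomorphisms of $X$ which
preserve each $L_i$.

\begin{thm}
\label{thm:homotopy}
For a compact distributive union $X$, the isotopy classes of plumbings are in bijection with
the homotopy classes of nondegenerate consistent systems. In particular, $X$ has a plumbing if
and only if it has a nondegenerate consistent system.
\end{thm}

\begin{proof}
Give the vector space of consistent systems the $C^0$ norm. The nondegenerate ones form an open
subset. Indeed, consistency gives $b_{ij}(T_pL_{ik},T_pL_{jk})=0$, so once the $b_{ij}$ are
nondegenerate the condition on annihilators depends only on dimensions.

If $b$ is cornered and $f$ is a smooth function on $X$, then $fb$ is cornered. This is because
the function differentiated in the definition of $\langle\gamma\rangle_{ij}$ vanishes at
$t_k=0$, so that each term of (\ref{eq:corner}) is multiplied by $f(p)$. Now let $b$ be
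consistent and let $p\in X$. A $2$-form with constant coefficients in the box of
Proposition~\ref{prop:union} induces a system near $p$ which agrees with $b$ at $p$, and this
system is cornered by Proposition~\ref{prop:necessary}. Using a fine partition of unity, we see
that the cornered systems are a dense linear subspace of the consistent ones.

Hence each homotopy class of nondegenerate consistent systems contains a cornered system, and
any two such are joined by a polygonal path of nondegenerate cornered systems. Isotopic
plumbings clearly give homotopic systems. By Theorem~\ref{thm:main}, it remains to find, for a
segment $b_s$ of nondegenerate cornered systems, an isotopy $f_s$ of $X$ with $f_s^*b_s=b_0$.

Near $p$, choose $\beta_0$ and $\beta_1$ by Lemma~\ref{lem:exist}, join them by a segment
$\beta_s$, and define $\omega_s$ by (\ref{eq:model}). These forms are symplectic on a common
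neighbourhood of $p$. The vector field given by $\iota_{V_s}\omega_s=-\dot\beta_s$ is tangent
to each $\Lambda_i$, and $\Lie_{V_s}\omega_s=-\dot\omega_s$. Its restriction to $X$ satisfies
\begin{equation}
\label{eq:moser}
\Lie_{V_s}b_s=-\dot b_s .
\end{equation}
Here, for vector fields $u$ on $L_i$ and $v$ on $L_j$,
$$
(\Lie_Vb)_{ij}(u,v)=V\bigl(b_{ij}(u,v)\bigr)-b_{ij}([V,u],v)-b_{ij}(u,[V,v]).
$$
Since $V$ is tangent to $L_{ij}$, its images in $\nu_{ij}$ and $\nu_{ji}$ vanish, and this
expression is linear over functions in $V$. The local solutions of (\ref{eq:moser}) can
therefore be combined by a partition of unity. Integrating on each compact $L_i$ gives $f_s$.
\end{proof}

\begin{ej}
Take three closed orientable $3$-manifolds $L_0,L_1,L_2$. In each, take two embedded circles
which meet at exactly one point, with distinct tangents. Identify the six circles in pairs so
that each $L_{ij}$ is a circle and the three marked points become a single point $p$. Near $p$
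the union is that of Example~\ref{ej:six}.

A nondegenerate consistent system is given at $p$ by three nonzero numbers
$\sigma(\partial_k,\partial_{ij})$ and three arbitrary numbers
$\sigma(\partial_{ij},\partial_{jk})$. Each $\nu_{ij}$ is a trivial plane bundle over a circle,
so the extensions of $b_{ij}$ from $p$ to $L_{ij}$ correspond to based loops in $GL_2(\R)$.
Plumbings therefore exist for every choice of the manifolds and the knots, and are classified
up to isotopy by three signs and three integers.
\end{ej}

\section{The duals of an $n$-fold vector bundle}
\label{sect:duals}

Let $S$ be a plumbing, and suppose that $M=L_0\cap\dots\cap L_n$ is not empty. We work over one
component of $M$ at a time. Write $\delta(t)=\prod\delta_i(t_i)$ and $t_I=\prod_{i\in I}t_i$.

\subsection*{Multiple normal bundles}

Let $\kappa$ be a change of adapted coordinates along $M$. Its component $\kappa_a$ vanishes on
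$\Lambda_i$ for $i\in I_a$, so $\kappa_a\circ\delta(t)$ is divisible by $t_{I_a}$. Hence
$\delta(t)^{-1}\circ\kappa\circ\delta(t)$ extends smoothly to $t=0$. The limits are defined for
all real values of the coordinates with nonempty label, and commute with the $\delta_i$. They
are the transition maps of a multiple vector bundle over $M$, with scalar multiplications
$\delta_i$. This is the \emph{multiple normal bundle} of Loizides and Meinrenken \cite{LM}.

For $S$, the result is an $(n+1)$-fold vector bundle. We write $S_I$ for its building bundle,
in the sense of \cite{GM}, which is spanned by the $\partial_a$ with label $I\neq\emptyset$. For
$L_i$ and $L_{ij}$ we obtain faces $N_i$ and $N_{ij}$ of it. Thus $N_i$ is an $n$-fold vector
bundle with index set $[n]\setminus\{i\}$, and its structure in direction $j$ has base $N_{ij}$.

By the first equation of (\ref{eq:cocycle}), the limit
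\begin{equation}
\label{eq:B}
B_{ij}=\lim_{t\to0}\ t_{[n]}^{-1}\,g_{ij}\circ\delta(t)=\Bigl(\prod_{k\neq i,j}Q_k\Bigr)g_{ij}
\end{equation}
exists. Since $g_{ij}$ represents the function $b_{ij}$ on $\nu_{ij}\times_{L_{ij}}\nu_{ji}$,
the limit is a well-defined function on $N_i\times_{N_{ij}}N_j$.

\begin{thm}
\label{thm:duals}
The pairing $B_{ij}$ identifies $N_j$, as an $n$-fold vector bundle, with the dual of $N_i$
over $N_{ij}$. For distinct $i,j,k$,
\begin{equation}
\label{eq:Bcorner}
B_{ij}+B_{jk}+B_{ki}=0 .
\end{equation}
Every $n$-fold vector bundle is the bundle $N_0$ of some plumbing.
\end{thm}

\begin{proof}
The function $B_{ij}$ is homogeneous of degree one under every $\delta_k$. So, for an
$(i,j)$-pair, the coefficient of $z_az_c$ vanishes unless $I_a\cap I_c=\emptyset$. When
$I_c=[n]\setminus I_a$, this coefficient is the value of $\omega(\partial_a,\partial_c)$ on $M$.
By Lemma~\ref{lem:linear}, the matrix of $B_{ij}$ is block triangular with invertible diagonal
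blocks. Thus $B_{ij}$ is a duality over $N_{ij}$.

The other scalar multiplications of the dual are defined by
$\langle\delta_k(t)\Phi,\delta_k(t)e\rangle=t\langle\Phi,e\rangle$; see \cite{M05}. By
homogeneity the identification commutes with them, and a smooth map of vector bundles which
commutes with scalar multiplication is linear. Equation (\ref{eq:Bcorner}) follows by applying
the remaining $Q_l$ to (\ref{eq:cocycle}).

Given an $n$-fold vector bundle $E$, let $L_0$ be the zero section of $T^*E$. For $i\geq1$ let
$L_i$ be the conormal bundle of the zero section of the $i$-th structure of $E$. Homogeneous
coordinates on $E$ \cite{GR} have labels in $\{1,\dots,n\}$. Giving the conjugate momenta the
complementary labels in $[n]$ produces adapted coordinates on $T^*E$. The transition maps of
$E$ commute with $\delta(t)$, so $N_0=E$.
\end{proof}

That the duals of $E$ are faces of $T^*E$ is known \cite{M05,GR}. Theorem~\ref{thm:duals} shows
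that the same structure is present wherever $n+1$ Lagrangians meet distributively.

\subsection*{The kernel $K_{n+1}$}

Put $E=N_0$ and let $W=X_{k_1}\cdots X_{k_\ell}$ be a word in the dualizations, read from left
to right. Write $\sigma_r=(0\,k_1)\cdots(0\,k_r)$ and $v_r=\sigma_r(0)$. Then
$0=v_0,v_1,\dots,v_\ell$ is a walk in the complete graph on $[n]$. Number the structures of
$N_{v_r}$ so that the $k$-th is in direction $\sigma_r(k)$. Theorem~\ref{thm:duals} identifies
$N_{v_r}$ with the $k_r$-th dual of $N_{v_{r-1}}$. Dualizing and composing these
identifications gives an isomorphism $\phi_W\co N_{v_\ell}\to E^W$.

Suppose that $\sigma_\ell$ is the identity, so that $\phi_W\co E\to E^W$. Let $\Gamma$ be the
graph of those edges which the walk traverses an odd number of times. This is the graph
assigned to $W$ in \cite[\S5]{GM}. For example, $(X_1X_2X_1X_3)^2$ gives the walk
$0,1,2,0,3,2,1,3,0$, and $\Gamma$ is the square with edges $01$, $13$, $32$, $20$.

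\begin{prop}
After composition with scalar multiplication by $-1$ in suitable directions, $\phi_W$ acts on
each building bundle $E_I$ by $(-1)^{e(I)}$, where $e(I)$ is the number of edges of $\Gamma$
with both ends in $I$.
\end{prop}

\begin{proof}
Let $J=[n]\setminus I$. A step which enters $I$ identifies $S_J$ with $S_I^*$ by
$w\mapsto\omega(\,\cdot\,,w)$. A step which leaves $I$ identifies $S_I$ with $S_J^*$ by
$u\mapsto\omega(\,\cdot\,,u)$. Other steps do not affect this building bundle. Since $\omega$
is skew, an entry followed by an exit gives minus the canonical map $S_I\to S_I^{**}$.

So $\phi_W$ acts on $E_I=S_I$ by $(-1)^{m(I)}$, where $m(I)$ is the number of entries into $I$.
The sum $\sum_{i\in I}m(\{i\})$ counts these entries together with the steps inside $I$. Hence
$m(I)\equiv\sum_{i\in I}m(\{i\})+e(I)$ modulo $2$. Scalar multiplication by $(-1)^{m(\{i\})}$ in
each direction $i$ removes the sum.
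\end{proof}

In particular, when $\Gamma$ has no edges we obtain a statomorphism $E\to E^W$, which is
natural in $E$ if we take $S=T^*E$. This accounts for the long relations of $\dg_4$ found in
\cite{GM}. They express cancellations of signs, and by Theorem~\ref{thm:main} they place no
condition on the pairings beyond cornering.

\section{Bracket structures}
\label{sect:brackets}

By a \emph{symplectic $(n+1)$-fold groupoid} we mean a symplectic manifold $S$ with $n+1$
symplectic groupoid structures $S\rightrightarrows L_i$, any two of which form a symplectic
double groupoid in the sense of \cite{M99}, with double base $L_{ij}$.

Call linear Poisson structures on two vector bundles in duality \emph{compatible} if the
corresponding Lie algebroids form a Lie bialgebroid. This is a differential equation which is
linear in each structure. It is unaffected when either structure, or the pairing, is multiplied
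by a nonzero constant. We may therefore ignore sign conventions in the following known facts.
\begin{enumerate}
\item[(a)] The base $L_i$ is Lagrangian and has a Poisson structure $\pi_i$, and $\omega$
identifies the Lie algebroid of $S\rightrightarrows L_i$ with $T^*L_i$ \cite{CDW}.
\item[(b)] The side groupoid $L_i\rightrightarrows L_{ij}$ is a Poisson groupoid for $\pi_i$
\cite{W88,M99}.
\item[(c)] The base of a Poisson groupoid is coisotropic, and its conormal Lie algebroid forms
a Lie bialgebroid with the Lie algebroid of the groupoid \cite{W88,MX}.
\end{enumerate}

\begin{thm}
\label{thm:brackets}
In a symplectic $(n+1)$-fold groupoid the family $L_0,\dots,L_n$ is distributive. Each of the
mutually dual $n$-fold vector bundles $N_i$ has a canonical Poisson structure which is linear
for all $n$ of its vector bundle structures. For every $i\neq j$, the structures on $N_i$ and
$N_j$ are compatible with respect to $B_{ij}$.
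\end{thm}

\begin{proof}
The source maps $s_i$ are commuting retractions of $S$ onto the $L_i$. The retraction $s_is_j$
has image $L_{ij}$, so this intersection is clean. At any point, the derivatives of those $s_i$
which fix it are commuting projections, and so are simultaneously diagonalizable. Thus the
family is distributive.

In an adapted box on $L_i$, let $\pi_i^t=t_{[n]\setminus\{i\}}\,\delta(t)^*\pi_i$ for positive
$t$. Its bracket is
$$
\{z_a,z_c\}^t=\frac{t_{[n]\setminus\{i\}}}{t_{I_a}t_{I_c}}\ \{z_a,z_c\}\circ\delta(t).
$$
A negative power of $t_j$ occurs only for $j\in I_a\cap I_c$, and it is then $t_j^{-1}$. In
that case $\{z_a,z_c\}$ vanishes on $L_{ij}$, which is coisotropic by (b) and (c). So $\pi_i^t$
extends smoothly to all $t\geq0$. The value $\pi_i^0$ is a Poisson structure on $N_i$,
independent of the coordinates. It satisfies $\delta_j(s)^*\pi_i^0=s^{-1}\pi_i^0$ for each
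$j\neq i$, which is the required linearity.

Fix $i\neq j$ and set $t_i=t_j=0$. When the other $t_k$ equal $1$, the structures $\pi_i^t$ and
$\pi_j^t$ are the linear Poisson structures on $\nu_{ij}$ and $\nu_{ji}$ which correspond to
the conormal Lie algebroids $\nu_{ij}^*$ and $\nu_{ji}^*$. The Lie algebroid of
$L_i\rightrightarrows L_{ij}$ is $\nu_{ij}$. Since $L_i$ is a subgroupoid of
$S\rightrightarrows L_j$, fact (a) shows that $b_{ij}$ identifies this Lie algebroid with
$\nu_{ji}^*$. By (b) and (c), the two Poisson structures are compatible with respect to
$b_{ij}$.

Transport this statement by $\prod_{k\neq i,j}\delta_k(t_k)$ and rescale. For all positive
values of the remaining $t_k$, the structures $\pi_i^t$ and $\pi_j^t$ are compatible with
respect to the rescaled pairing in (\ref{eq:B}), which does not depend on $t_i$ or $t_j$. As the
$t_k$ tend to zero, all three converge locally uniformly with their derivatives. The limiting
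pairing $B_{ij}$ is nondegenerate, so compatibility passes to the limit.
\end{proof}

Each $N_k$ thus has $n$ Lie algebroid structures, that over $N_{ik}$ being dual to $\pi_i^0$.
Mackenzie's compatibility condition \cite{M11} for the structures in directions $i$ and $j$ is
that $\pi_i^0$ and $\pi_j^0$ be compatible with respect to the canonical pairing of the two
duals of $N_k$. By (\ref{eq:Bcorner}) this pairing is $\pm B_{ij}$, whatever the value of $k$.
The $(n+1)\binom n2$ such conditions on an $n$-fold vector bundle and its duals therefore reduce
to one for each edge of the complete graph on $[n]$, and Theorem~\ref{thm:brackets} gives all
of them. Multiple bialgebroid structures of this kind were proposed, in the language of
supermanifolds, by Voronov \cite[\S6]{V}. For the differentiation of Poisson double groupoids
see \cite{BCH}.

We have not determined which of these bracket structures come from symplectic multiple
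groupoids. Nor have we classified plumbings of families which are clean but not distributive.
Example~\ref{ej:lines} shows that invariants of higher order than the pairings are then needed.

\end{document}
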